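\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\title[Cooperative Schr\"odinger systems through optimal potentials]
{Least Energy Solutions for Cooperative Schr\"odinger Systems with Neumann
Boundary Conditions: a Short Proof through Optimal Potentials}
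\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Mauro, Schiera and Tavares on ground
states and non-constant least energy solutions of
\[
-\Delta u_1+\lambda_1u_1=u_1^3+\beta u_1u_2^2,\quad
-\Delta u_2+\lambda_2u_2=u_2^3+\beta u_1^2u_2\ \text{ in }\Omega,\qquad
\partial_\nu u_1=\partial_\nu u_2=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is a bounded $C^2$ domain, $N\le4$, $\beta>0$ and
$\lambda_1,\lambda_2\in\R$. The idea is to work with the potentials
$u_1^2+\beta u_2^2$ and $u_2^2+\beta u_1^2$. For small $\beta$, a least energy
solution then comes from minimizing a Hilbert norm over a set of potentials, by
the direct method. The definite, indefinite, resonant and critical cases are
treated at once, with no Nehari manifold, no Ekeland principle and no
Brezis--Lieb lemma.
\end{abstract}

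\maketitle

\noindent\textbf{Keywords:} Cooperative elliptic systems, critical exponent,
least energy solutions, Neumann boundary conditions, optimal potentials.\\
\noindent\textbf{2020 MSC:} 35B33, 35J47, 35J50, 35J57.

\section{Introduction}

This note concerns the system
\begin{equation}\tag{$\mathcal P_\beta$}\label{P}
\begin{cases}
-\Delta u_1+\lambda_1u_1=u_1^3+\beta u_1u_2^2&\text{in }\Omega,\\
-\Delta u_2+\lambda_2u_2=u_2^3+\beta u_1^2u_2&\text{in }\Omega,\\
\partial_\nu u_1=\partial_\nu u_2=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^N$ is a bounded $C^2$ domain with outer normal
$\nu$, $1\le N\le4$, $\lambda_1,\lambda_2\in\R$ and $\beta>0$. The system
describes standing waves of two Schr\"odinger equations with an attractive
coupling. A nonzero solution is \emph{fully non-trivial} if neither component
vanishes identically, and \emph{semi-trivial} otherwise. Three features make the
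problem delicate: the linear part is indefinite or degenerate if some
$\lambda_i\le0$, the cubic terms are critical if $N=4$, and both semi-trivial
and constant solutions have to be avoided.

\subsection{State of the art}\hfill

\noindent\textbf{The scalar equation.}
For the Neumann problem with $\lambda>0$, Lin, Ni and Takagi \cite{LNT} obtained
non-constant solutions in the subcritical case, using cone-shaped test
functions. Adimurthi and Mancini \cite{AM} and Wang \cite{Wang} treated the
critical case by the method of Brezis and Nirenberg \cite{BN}, with a bubble
centered at a curved boundary point. For indefinite critical Dirichlet problems,
see Szulkin, Weth and Willem \cite{SWW}.

\smallskip\noindent\textbf{The system.}
Under Dirichlet conditions, the definite critical case is due to Chen and Zou
\cite{CZ}. The indefinite case was studied by Clapp and Szulkin \cite{CS} for
large $\beta$, and, when $N\le3$, by Xu, Su and Tian for small $|\beta|$
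\cite{XST1} and for $\beta$ above an explicit threshold \cite{XST2}. The Neumann
problem \eqref{P} was treated by Mauro, Schiera and Tavares \cite{MST}, who
extended the methods of \cite{CS,XST1}.

\smallskip\noindent\textbf{Optimization over potentials.}
The link between optimal potentials and semilinear equations goes back to Keller
\cite{Keller}. Ammann and Humbert \cite{AH} found nodal solutions of the Yamabe
equation by optimizing a second eigenvalue. The work closest in method to ours
is that of Cheikh Ali and Premoselli \cite{CP}. They obtain least energy
solutions of the non-coercive scalar Brezis--Nirenberg problem by minimizing the
first positive weighted eigenvalue over all weights.

\subsection{Main results}
The weak solutions of \eqref{P} are the critical points in
$H:=H^1(\Omega)\times H^1(\Omega)$ of
\[
\J_\beta(\bu)=\frac12\sum_{i=1}^2\int_\Omega(|\nabla u_i|^2+\lambda_iu_i^2)
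-\frac14\int_\Omega F(\bu),\qquad
F(\xi):=\xi_1^4+2\beta\xi_1^2\xi_2^2+\xi_2^4 .
\]
Let $g_\beta$ be the infimum of $\J_\beta$ over the nonzero solutions, and
$l_\beta$ the infimum over the fully non-trivial ones. A nonzero solution at
level $g_\beta$ is a \emph{ground state}. A fully non-trivial solution at level
$l_\beta$ is a \emph{least energy solution}. We prove the two main theorems of
\cite{MST} on the cooperative system (Theorems 1.1 and 1.3 there) in full. The
results of \cite{MST} for $\beta<0$ are not considered here.

\begin{theorem}\label{thm:ground}
For all $N\le4$, $\lambda_1,\lambda_2\in\R$ and $\beta>0$, system \eqref{P} has
a ground state.
\end{theorem}

Let $K$ be the volume of the unit ball of $\R^N$ and, for $\beta\ne1$ in the
last formula, set
\[
K_q:=\int_{|x|<1}(1-|x|)^q\,dx,\qquad M:=\frac{(K+K_2)^2}{4K_4},\qquad
\Theta_\beta:=\frac{\lambda_1^2+\lambda_2^2-2\beta\lambda_1\lambda_2}
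{4(1-\beta^2)}\,|\Omega| .
\]
Let $C_S$ be the largest constant with
$C_S(\int_\Omega u^4)^{1/2}\le\int_\Omega(|\nabla u|^2+u^2)$ on $H^1(\Omega)$.
We shall refer to the conditions
\begin{gather}
(\lambda_1,\lambda_2)\notin(0,+\infty)^2,\label{c1}\\
\lambda_1,\lambda_2>0\quad\text{and}\quad
\min\{\lambda_1/\lambda_2,\lambda_2/\lambda_1\}<\beta<
\max\{\lambda_1/\lambda_2,\lambda_2/\lambda_1\}.\label{c2}
\end{gather}

\begin{theorem}\label{thm:least}
Let $N\le4$, $\lambda_1,\lambda_2\in\R$ and $\beta>0$.
\begin{itemize}
\item[$(i)$] There is $\underline\beta=\underline\beta(\lambda_1,\lambda_2,\Omega)
\in(0,1]$ such that \eqref{P} has a least energy solution whenever
$\beta<\underline\beta$. This solution is non-constant under \eqref{c1}, under
\eqref{c2}, and also if
\begin{equation}\label{c3}
\lambda_1,\lambda_2>0\quad\text{and}\quad
M\Big(\lambda_1^{\frac{4-N}2}+\lambda_2^{\frac{4-N}2}\Big)\le\Theta_\beta .
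\end{equation}
\item[$(ii)$] Every ground state is a non-constant least energy solution if
\eqref{c1} holds and $\beta$ is large enough. The same is true if
$\lambda_1,\lambda_2>0$,
$\beta\ge\max\{\lambda_1/\lambda_2,\lambda_2/\lambda_1\}$ and
\begin{equation}\label{c4}
\frac{(2K+K_2)^2}{8K_4(1+\beta)}(\lambda_1+\lambda_2)^{\frac{4-N}2}
<\min\Big\{\frac{C_S^2\min\{1,\lambda_1^2,\lambda_2^2\}}4,\ \Theta_\beta\Big\}.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{c4} presupposes $\beta\neq1$. An explicit value of
$\underline\beta$ is given in \eqref{betabar}.

The longest part of the proof in \cite{MST} is that of
Theorem~\ref{thm:least}-$(i)$. It takes from \cite{XST1} the smoothness and
closedness of a Nehari-type set, coercivity on it and a projection onto it. It
then uses Ekeland's principle, an analysis of Lagrange multipliers, a
Brezis--Lieb splitting and a two-parameter bubble estimate. We replace all this
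by one observation. The system reads $-\Delta u_i+\lambda_iu_i=V_iu_i$, with
\begin{equation}\label{V}
V_1=u_1^2+\beta u_2^2,\qquad V_2=u_2^2+\beta u_1^2 .
\end{equation}
If $u_i\not\equiv0$, subtracting $V_i$ from $-\Delta+\lambda_i$ creates an
additional non-positive eigenvalue. Moreover, for $\beta<1$ the energy of a
solution is the square of a Hilbert norm of $(V_1,V_2)$. So we minimize this
norm over \emph{all} pairs of potentials that create an additional eigenvalue.
The two constraints are uncoupled, and neither potential can vanish.

For Theorem~\ref{thm:ground} we keep the scheme of \cite{CS,MST}: linking,
followed by minimization over the solutions. It becomes shorter for three
reasons. The potentials bound $g_\beta$ from below in one line. Weak limits
suffice, so no Palais--Smale condition is needed. Finally, the only bubble
estimate follows from an integration by parts, without a cut-off function. We
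use no existence result for the scalar equation and no lemma from \cite{MST}.
Besides textbook facts, we quote only Cherrier's inequality and the linking
theorem.

\smallskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:pre} contains two test function estimates and introduces the
potentials. Section~\ref{sec:coop} proves, in this order,
Theorem~\ref{thm:ground}, Theorem~\ref{thm:least}-$(ii)$ and
Theorem~\ref{thm:least}-$(i)$.

\subsection{Notation}
We write $|\cdot|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|$ for the norms of
$H^1(\Omega)$ and $H$, and $c,C$ for positive constants. For $V\in L^2(\Omega)$,
\[
B_i(u,v):=\int_\Omega(\nabla u\cdot\nabla v+\lambda_iuv),\qquad
B_i^V(u,v):=B_i(u,v)-\int_\Omega Vuv .
\]
We put $B(\bu,\bw):=B_1(u_1,w_1)+B_2(u_2,w_2)$, and abbreviate $B_i(u,u)$ to
$B_i(u)$, and likewise for the other forms.

Let $\tilde H_i$ be the span of the Neumann eigenfunctions of
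$-\Delta+\lambda_i$ with eigenvalue $\le0$, let $k_i\ge0$ be its dimension, and
let $H_i^+$ be its $L^2$-orthogonal complement in $H^1(\Omega)$. Thus $B_i\le0$
on $\tilde H_i$, and $B_i$ is coercive on $H_i^+$. We set
$\tilde H:=\tilde H_1\times\tilde H_2$ and $H^+:=H_1^+\times H_2^+$. Neumann
eigenfunctions are bounded, and real analytic in $\Omega$. In particular, a
nonzero finite linear combination of them is nonzero almost everywhere.

\section{Preliminaries}\label{sec:pre}

Every solution satisfies $4\J_\beta(\bu)=\int_\Omega F(\bu)$. We also have
\[
\tfrac12|\xi|^4\le F(\xi)\le\kappa|\xi|^4,\qquad
\kappa:=\max_{|\be|=1}F(\be)=\max\{1,\tfrac{1+\beta}2\}.
\]
A \emph{test space} is a space $E=\tilde H\oplus\R\bw$ with
$\bw\in H\setminus\tilde H$. It is finite dimensional and meets
$H^+\setminus\{0\}$. Hence $\J_\beta\to-\infty$ at infinity in $E$, and
$\J_\beta$ has a positive maximum on $E$.

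\begin{lemma}\label{lem:const}
If a fully non-trivial solution has a constant component, then it is constant.
In that case \eqref{c1} and \eqref{c2} both fail and, if $\beta\ne1$, the energy
of the solution is $\Theta_\beta$.
\end{lemma}

\begin{proof}
If $u_1\equiv c_1\neq0$, the first equation gives
$\beta u_2^2=\lambda_1-c_1^2$. So $u_2\in H^1(\Omega)$ is a constant
$c_2\ne0$. Then $\lambda_1=c_1^2+\beta c_2^2>0$ and
$\lambda_2=c_2^2+\beta c_1^2>0$, whence
\[
(1-\beta^2)c_1^2=\lambda_1-\beta\lambda_2,\qquad
(1-\beta^2)c_2^2=\lambda_2-\beta\lambda_1 .
\]
Under \eqref{c2} the right-hand sides would have opposite signs. The energy is
$\frac14(\lambda_1c_1^2+\lambda_2c_2^2)|\Omega|=\Theta_\beta$.
\end{proof}

Let $S$ be the best constant in
$S(\int_{\R^4}u^4)^{1/2}\le\int_{\R^4}|\nabla u|^2$. Set $S_*:=S/\sqrt2$ if
$N=4$, and $S_*:=+\infty$ if $N\le3$. For each $T\in(0,S_*)$ there is $C_T$ with
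\begin{equation}\label{cherrier}
T|u|_4^2\le|\nabla u|_2^2+C_T|u|_2^2\qquad\text{for all }u\in H^1(\Omega).
\end{equation}
For $N=4$ this is Cherrier's inequality \cite{Cherrier}. For $N\le3$ it follows
from the compactness of $H^1(\Omega)\hookrightarrow L^4(\Omega)$.

The next lemma uses the boundary bubbles of \cite{AM,Wang}. The component in
$\tilde H$ is absorbed by Young's inequality, as in \cite{SWW,CS,MST}.

\begin{lemma}\label{lem:bubble}
Let $N=4$ and let $\be\in\R^2$ be a unit vector. There is
$U\in H^1(\Omega)\setminus(\tilde H_1\cup\tilde H_2)$ such that
\[
\max_{\tilde H\oplus\R U\be}\J_\beta<\frac{S_*^2}{4F(\be)} .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Take a ball that contains $\Omega$ and touches
$\partial\Omega$. After a rigid motion, the contact point is $0$,
$\Omega\subset\{x_4>0\}$, and $\Omega$ is given near $0$ by $x_4>h(x')$, where
$h\in C^2$, $h(0)=0$, $\nabla h(0)=0$ and $D^2h(0)$ is positive definite. By
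Taylor's formula,
\[
x\cdot\nu=\frac{x'\cdot\nabla h-h}{\sqrt{1+|\nabla h|^2}}\ge c|x|^2
\qquad\text{on $\partial\Omega$ near }0 .
\]
The function $U(x):=\sqrt8\,\eps/(\eps^2+|x|^2)$ satisfies $-\Delta U=U^3$ and
$\int_{\R^4}|\nabla U|^2=\int_{\R^4}U^4=S^2$. Therefore $a:=|U|_4^4\le S_*^2$.
By scaling, both $a$ and $|\nabla U|_2^2$ tend to $S_*^2$ as $\eps\to0$, and
\[
|U|_1+|U|_3^3=O(\eps),\qquad |U|_2^2=O(\eps^2|\log\eps|).
\]
Green's formula gives, for small $\eps$,
\[
|\nabla U|_2^2-a=\int_{\partial\Omega}U\partial_\nu U
=-16\eps^2\int_{\partial\Omega}\frac{x\cdot\nu}{(\eps^2+|x|^2)^3}\le-c\eps .
\]
Indeed, $x\cdot\nu\ge0$ in a fixed neighborhood of $0$, the portion
$\eps\le|x'|\le2\eps$ of this neighborhood contributes at most $-c\eps$, and the
boundary outside the neighborhood contributes $O(\eps^2)$. So
$0<B_i(U)\le a-c\eps$ for $i=1,2$ and small $\eps$. In particular
$U\notin\tilde H_i$.

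\textbf{Step 2.} Let $t\in\R$ and $\bz\in\tilde H$. Since $\tilde H$ is spanned
by finitely many bounded eigenfunctions, we have $|\bz|_\infty\le C\|\bz\|$,
$\int_\Omega F(\bz)\ge c\|\bz\|^4$ and
\[
|B(U\be,\bz)|=\Big|\sum_ie_i\int_\Omega U(-\Delta z_i+\lambda_iz_i)\Big|
\le C\eps\|\bz\| .
\]
Expanding the quartic $F$ and using Young's inequality, we get
$F(\xi+\eta)\ge F(\xi)+\frac12F(\eta)-C|\xi|^3|\eta|$ for $\xi,\eta\in\R^2$.
As $B(\bz)\le0$, it follows that
\[
\J_\beta(tU\be+\bz)\le\frac{t^2}2(a-c\eps)-\frac{t^4}4F(\be)a
+C\eps(|t|+|t|^3)\|\bz\|-c\|\bz\|^4 .
\]
By Young's inequality again, the last two terms add up to at most
$C\eps^{4/3}(1+t^4)$. Maximizing in $t$, we find for small $\eps$
\[
\J_\beta(tU\be+\bz)\le\frac{(a-c\eps)^2}{4(F(\be)a-C\eps^{4/3})}+C\eps^{4/3}
=\frac{a-2c\eps}{4F(\be)}+O(\eps^{4/3})<\frac{S_*^2}{4F(\be)} .\qedhere
\]
\end{proof}

The constants in \eqref{c3} and \eqref{c4} come from the cones of \cite{LNT}.
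We average over the vertex, so that the cone need not fit inside $\Omega$.

\begin{lemma}\label{lem:cone}
For all $\lambda,r>0$ there is $w\in H^1(\Omega)\setminus\{0\}$ with
\[
\frac{(|\nabla w|_2^2+\lambda|w|_2^2)^2}{|w|_4^4}
<\frac{(K+\lambda r^2K_2)^2}{K_4}\,r^{N-4}.
\]
\end{lemma}

\begin{proof}
For $y\in\R^N$ let $w_y(x):=(1-|x-y|/r)_+$. Put
$\tau:=(Kr^{-2}+\lambda K_2)/K_4$ and
$f(y):=|\nabla w_y|_2^2+\lambda|w_y|_2^2-\tau|w_y|_4^4$. By Fubini's theorem,
$\int_{\R^N}f=0$. If $\operatorname{dist}(y,\Omega)$ is slightly less than $r$,
then $\tau w_y^2<\lambda$ in $\Omega$, and so $f(y)>0$. Hence $f(y)<0$ for some
other $y$. For $w=w_y$ the quotient is less than
$\tau^2|w|_4^4\le\tau^2K_4r^N$.
\end{proof}

\noindent\textbf{Admissible potentials.}
For $i=1,2$ define
\[
\A_i:=\big\{V\in L^2(\Omega):\ B_i^V\le0\text{ on some subspace of $H^1(\Omega)$
of dimension }k_i+1\big\},\qquad \sigma_i:=\inf_{V\in\A_i}|V|_2 .
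\]
These objects do not depend on $\beta$. If $V\in\A_i$ and
$V\le V'\in L^2(\Omega)$, then $V'\in\A_i$.

\begin{lemma}\label{lem:pot}
Let $i\in\{1,2\}$.
\begin{itemize}
\item[$(i)$] Let $0\le V\in L^2(\Omega)$ and $u\in H^1(\Omega)$. If
$\int_\Omega Vu^2>0$ and $B_i^V(u,\phi)=0$ for all $\phi\in\tilde H_i+\R u$,
then $V\in\A_i$. In particular, if $\bu$ solves \eqref{P} and $u_i\not\equiv0$,
then the potential $V_i$ in \eqref{V} belongs to $\A_i$.
\item[$(ii)$] We have $0<\sigma_i<S_*$. If $\lambda_i>0$, then
$C_S^2\min\{1,\lambda_i^2\}\le\sigma_i^2<4M\lambda_i^{(4-N)/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Since $B_i(u)=\int_\Omega Vu^2>0$, we have $u\notin\tilde H_i$. Moreover
$B_i^V(tu+z)=B_i^V(z)\le0$ for $t\in\R$ and $z\in\tilde H_i$.

$(ii)$ A subspace of dimension $k_i+1$ meets $H_i^+\setminus\{0\}$. So for each
$V\in\A_i$ there is $u\in H_i^+\setminus\{0\}$ with
$B_i(u)\le\int_\Omega Vu^2\le|V|_2|u|_4^2$. The coercivity of $B_i$ on $H_i^+$
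gives both lower bounds.

For the upper bounds take $i=1$, say, and $w\notin\tilde H_1$. Let $u\neq0$
maximize $\J_\beta(\cdot,0)$ on $\tilde H_1\oplus\R w$. Then $(i)$ applies with
$V=u^2$, so
\[
\sigma_1^2\le|u|_4^4=4\max_{\tilde H_1\oplus\R w}\J_\beta(\cdot,0)<+\infty .
\]
If $N=4$, take $w=U$ from Lemma~\ref{lem:bubble} with $\be=(1,0)$ to get
$\sigma_1<S_*$. If $\lambda_1>0$, then $\tilde H_1=\{0\}$ and the bound reads
$\sigma_1^2\le B_1(w)^2/|w|_4^4$. Now apply Lemma~\ref{lem:cone} with
$\lambda=\lambda_1$ and $r=\lambda_1^{-1/2}$.
\end{proof}

Let $\bu$ be a solution with $u_i\not\equiv0$. Then $|V_i|_2\ge\sigma_i$.
Pointwise, $V_i^2\le\max\{1,\beta^2\}F(\bu)$, and $V_i^2=F(\bu)$ if $\bu$ is
semi-trivial. Consequently
\begin{equation}\label{lower}
g_\beta>0,\qquad\text{and}\qquad
\J_\beta(\bu)\ge\tfrac14\min\{\sigma_1^2,\sigma_2^2\}\quad
\text{for every semi-trivial solution }\bu .
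\end{equation}

\section{Cooperative case}\label{sec:coop}

\subsection{Existence of ground states}
A $(PS)_d$-sequence is a sequence with $\J_\beta(\bu_n)\to d$ and
$\J_\beta'(\bu_n)\to0$. We need Rabinowitz's linking theorem \cite{Rab} in the
following form; see \cite[Theorem 2.9 and the proof of Theorem 2.12]{Willem}.

\begin{theorem}\label{thm:link}
Let $J$ be a $C^1$ functional on a Hilbert space $Y\oplus Z$, where
$\dim Y<\infty$ and $Z$ is closed, and let $E=Y\oplus\R w$ with
$w\in Z\setminus\{0\}$. Suppose that $J\ge\alpha>0$ on a sphere of $Z$ centered
at $0$, and that $J\le0$ on $Y$ and outside a bounded subset of $E$. Then $J$
has a $(PS)_d$-sequence for some $d\in[\alpha,\max_EJ]$.
\end{theorem}

This applies to $\J_\beta$, with $Y=\tilde H$, $Z=H^+$ and any test space $E$,
because $\J_\beta\le0$ on $\tilde H$ and
$\J_\beta(\bu)\ge c\|\bu\|^2-C\|\bu\|^4$ on $H^+$. Set
$d_*:=S_*^2/(4\kappa)\in(0,+\infty]$. The next lemma is the weak limit argument
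of \cite{BN}.

\begin{lemma}\label{lem:weak}
If $\J_\beta$ has a $(PS)_d$-sequence with $0<d<d_*$, then \eqref{P} has a
nonzero solution $\bu$ with $\J_\beta(\bu)\le d$.
\end{lemma}

\begin{proof}
Along the sequence,
\[
\int_\Omega F(\bu_n)=4\J_\beta(\bu_n)-2\J_\beta'(\bu_n)\bu_n=4d+o(1+\|\bu_n\|),
\qquad
\|\bu_n\|^2\le B(\bu_n)+C|\bu_n|_2^2\le C+C\int_\Omega F(\bu_n).
\]
So $(\bu_n)$ is bounded, and both $\int_\Omega F(\bu_n)$ and $B(\bu_n)$ tend to
$4d$. A subsequence converges to some $\bu$ weakly in $H$, strongly in $L^2$ and
almost everywhere. The cubic terms converge weakly in $L^{4/3}$, so $\bu$ is a
solution. By Fatou's lemma, $4\J_\beta(\bu)=\int_\Omega F(\bu)\le4d$.

If $\bu=0$, then $|\nabla\bu_n|_2^2\to4d$, and \eqref{cherrier} gives, for every
$T<S_*$,
\[
4d\le\kappa\limsup_n\big(|u_{n,1}|_4^2+|u_{n,2}|_4^2\big)^2\le\kappa(4d/T)^2 .
\]
This means $d\ge d_*$, a contradiction.
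\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
Some test space $E$ has $\max_E\J_\beta<d_*$. If $N\le3$, any one will do. If
$N=4$, use Lemma~\ref{lem:bubble} with $F(\be)=\kappa$. By
Theorem~\ref{thm:link} and Lemma~\ref{lem:weak}, there is a nonzero solution
with energy at most $\max_E\J_\beta$. With \eqref{lower}, this gives
$0<g_\beta<d_*$. A sequence of solutions whose energies tend to $g_\beta$ is a
$(PS)_{g_\beta}$-sequence, so Lemma~\ref{lem:weak} provides a ground state.
\end{proof}

The proof also shows that
\begin{equation}\label{upper}
g_\beta\le\max_E\J_\beta\qquad\text{for every test space }E .
\end{equation}
We have just seen this when the maximum is below $d_*$, and otherwise it follows
from $g_\beta<d_*$.

\subsection{Strongly cooperative case}

\begin{proof}[Proof of Theorem \ref{thm:least}-$(ii)$]
By \eqref{lower}, if $4g_\beta<\min\{\sigma_1^2,\sigma_2^2\}$, then every ground
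state is fully non-trivial, and hence a least energy solution.

\textbf{Step 1.} We show that $g_\beta\to0$ as $\beta\to+\infty$. In view of
Lemma~\ref{lem:const}, this proves the assertion under \eqref{c1}. Fix an
eigenfunction $\varphi\in H_1^+\cap H_2^+$, and let $\bu_\beta$ maximize
$\J_\beta$ on $E=\tilde H\oplus\R(\varphi,\varphi)$. By \eqref{upper},
\[
0<g_\beta\le\J_\beta(\bu_\beta)
=\J_0(\bu_\beta)-\frac\beta2\int_\Omega u_{\beta,1}^2u_{\beta,2}^2 .
\]
Since $\J_0\to-\infty$ at infinity in $E$, the family $(\bu_\beta)$ is bounded.
Every limit point $\bu=t(\varphi,\varphi)+\bz$ as $\beta\to+\infty$ satisfies
$u_1u_2\equiv0$. By analyticity one component vanishes identically, which forces
$t=0$. Thus $\J_0(\bu)\le0$, and $g_\beta\to0$.

\textbf{Step 2.} Assume $\lambda_1,\lambda_2>0$ and \eqref{c4}. Take $w$ from
Lemma~\ref{lem:cone} with $\lambda=(\lambda_1+\lambda_2)/2$ and
$r=(\lambda_1+\lambda_2)^{-1/2}$. As $\tilde H=\{0\}$, \eqref{upper} gives
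\[
g_\beta\le\max_{t\in\R}\J_\beta(tw,tw)
=\frac{(|\nabla w|_2^2+\lambda|w|_2^2)^2}{2(1+\beta)|w|_4^4}
<\frac{(2K+K_2)^2}{8K_4(1+\beta)}(\lambda_1+\lambda_2)^{\frac{4-N}2}.
\]
By \eqref{c4} and Lemma~\ref{lem:pot}-$(ii)$, we get
$4g_\beta<\min\{\sigma_1^2,\sigma_2^2\}$ and $g_\beta<\Theta_\beta$.
Lemma~\ref{lem:const} completes the proof.
\end{proof}

\subsection{Weakly cooperative case}\label{sec:weak}
Put $\sigma^2:=\sigma_1^2+\sigma_2^2$. In this subsection we assume that
\begin{equation}\label{betabar}
\beta<\underline\beta:=\min_{i=1,2}\ \min\Big\{\frac{\sigma_i}{\sigma},\
\frac{S_*^2-\sigma_i^2}{\sigma^2}\Big\}.
\end{equation}
Note that $0<\underline\beta<1$, by Lemma~\ref{lem:pot}-$(ii)$. For
$\bV=(V_1,V_2)\in L^2(\Omega)^2$ define
\[
Q(\bV):=\frac{V_1^2+V_2^2-2\beta V_1V_2}{1-\beta^2}\ge\frac{V_1^2+V_2^2}{1+\beta},
\qquad \I(\bV):=\frac14\int_\Omega Q(\bV),\qquad
m:=\inf_{\A_1\times\A_2}\I .
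\]
If $\bV$ and $\bu$ are related by \eqref{V}, then $Q(\bV)=F(\bu)$. So
Lemma~\ref{lem:pot}-$(i)$ gives
\begin{equation}\label{mlb}
\J_\beta(\bu)=\I(\bV)\ge m\qquad\text{for every fully non-trivial solution }\bu .
\end{equation}
It remains to show that $m$ is attained and that a minimizer comes from a
solution.

\begin{lemma}\label{lem:closed}
If $V_n\in\A_i$, $V_n\wto V$ in $L^2(\Omega)$ and $\sup_n|V_n|_2<S_*$, then
$V\in\A_i$.
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{cherrier} with $T>\sup_n|V_n|_2$, there are
$c,C>0$ independent of $n$ such that
\[
P_n(u):=B_i^{V_n}(u)+C|u|_2^2\ge c\|u\|^2\qquad\text{for all }u\in H^1(\Omega).
\]
Let $X_n$ be a space of dimension $k_i+1$ on which $B_i^{V_n}\le0$, and choose
an $L^2$-orthonormal basis of it. These bases are bounded in $H^1(\Omega)$.
Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to an
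orthonormal family. This family spans a space $X$ of dimension $k_i+1$.

Each $u\in X$ is the weak limit of some $u_n\in X_n$. The functions $(u_n-u)^2$
are bounded in $L^2$ and tend to $0$ in $L^1$, so they tend to $0$ weakly in
$L^2$. Testing them against $u^2$ shows that $u_nu\to u^2$ strongly in $L^2$.
Since $P_n(u_n-u)\ge0$,
\[
C|u_n|_2^2\ge P_n(u_n)\ge2P_n(u_n,u)-P_n(u)\longrightarrow B_i^V(u)+C|u|_2^2 .
\]
Hence $B_i^V\le0$ on $X$.
\end{proof}

\begin{proposition}\label{prop:min}
We have $4m\le\sigma^2$, and $m$ is attained at a pair with $V_1,V_2\ge0$.
\end{proposition}

\begin{proof}
Replacing $(V_1,V_2)$ by $(|V_1|,|V_2|)$ preserves admissibility and does not
increase $\I$. So in both assertions we may use non-negative potentials.

Given $0\le W_i\in\A_i$, let $V_1:=\max\{W_1,\beta W_2\}$ and
$V_2:=\max\{W_2,\beta W_1\}$. Then $V_i\in\A_i$. At a point where $W_1\ge W_2$
we have $V_1=W_1$ and $0\le V_2-\beta V_1\le(1-\beta)W_2$, so
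\[
Q(\bV)=V_1^2+\frac{(V_2-\beta V_1)^2}{1-\beta^2}\le W_1^2+W_2^2 .
\]
By symmetry $Q(\bV)\le W_1^2+W_2^2$ almost everywhere. Thus $4m\le\sigma^2$.

Let $(\bV_n)$ be a minimizing sequence of non-negative pairs. Then
$|V_{n,1}|_2^2+|V_{n,2}|_2^2\le(1+\beta)\sigma^2+o(1)$. As
$|V_{n,j}|_2\ge\sigma_j$ for $j=1,2$, \eqref{betabar} gives
\[
\limsup_n|V_{n,i}|_2^2\le\sigma_i^2+\beta\sigma^2<S_*^2,\qquad i=1,2 .
\]
By Lemma~\ref{lem:closed}, a subsequence converges weakly to a pair in
$\A_1\times\A_2$. This pair is a minimizer, since $\I$ is convex and continuous.
\end{proof}

\begin{proposition}\label{prop:EL}
Every non-negative minimizer $\bV$ has the form \eqref{V} for a fully
non-trivial solution $\bu$ of \eqref{P}.
\end{proposition}

\begin{proof}
Define $\rho_1,\rho_2\in L^2(\Omega)$ by $V_1=\rho_1+\beta\rho_2$ and
$V_2=\rho_2+\beta\rho_1$. Then $\partial Q/\partial V_i=2\rho_i$. Varying only
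the $i$-th potential, we see that for $W\in L^2(\Omega)$
\begin{equation}\label{first}
V_i+tW\in\A_i\ \text{ for all small }t>0\quad\Longrightarrow\quad
\int_\Omega\rho_iW\ge0 .
\end{equation}

\textbf{Step 1:} $\rho_1,\rho_2\not\equiv0$. If $\rho_2\equiv0$, then
$V_2=\beta V_1$ and $|V_1|_2^2=4m\le\sigma^2$. Hence
$\sigma_2\le|V_2|_2\le\beta\sigma$, against \eqref{betabar}. The case
$\rho_1\equiv0$ is symmetric.

\textbf{Step 2:} for each $i$ there is $u_i\notin\tilde H_i$ with
$B_i^{V_i}(u_i,\cdot)=0$. We have $V_i\ge0$ and $V_i\not\equiv0$, and nonzero
elements of $\tilde H_i$ are nonzero almost everywhere. So $B_i^{V_i}$ is
negative definite on $\tilde H_i$. Hence $H^1(\Omega)=\tilde H_i\oplus Y_i$,
where $Y_i$ is the $B_i^{V_i}$-orthogonal complement of $\tilde H_i$.

Suppose that $B_i^{V_i}(y)<0$ for some $y\in Y_i$. Then $B_i^{V_i}$ is negative
definite on $\tilde H_i\oplus\R y$. Thus \eqref{first} applies to every $W$,
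which contradicts Step 1. Therefore $B_i^{V_i}\ge0$ on $Y_i$. On the other hand,
$V_i\in\A_i$ and $Y_i$ has codimension $k_i$, so some
$u_i\in Y_i\setminus\{0\}$ has $B_i^{V_i}(u_i)\le0$. By the Cauchy--Schwarz
inequality, $B_i^{V_i}(u_i,\cdot)$ vanishes on $Y_i$. It vanishes on
$\tilde H_i$ by the definition of $Y_i$.

\textbf{Step 3:} $\rho_i$ is a positive multiple of $u_i^2$. Let
$W\in L^2(\Omega)$ satisfy $b:=\int_\Omega Wu_i^2>0$. For $t>0$, $s\in\R$ and
$z\in\tilde H_i$, Step 2 gives
\[
B_i^{V_i+tW}(su_i+z)\le-tbs^2+Ct|s|\,\|z\|-(c-Ct)\|z\|^2 .
\]
The right-hand side is non-positive for all $s$ and $z$ as soon as
$C^2t\le4b(c-Ct)$. So $V_i+tW\in\A_i$ for small $t>0$. By \eqref{first},
$\int_\Omega\rho_iW\ge0$ whenever $\int_\Omega u_i^2W>0$. This forces
$\rho_i=\gamma_iu_i^2$ with $\gamma_i\ge0$, and $\gamma_i>0$ by Step 1.

Replace $u_i$ by $\sqrt{\gamma_i}\,u_i$. Then \eqref{V} holds, and the equations
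$B_i^{V_i}(u_i,\cdot)=0$ are the weak form of \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}-$(i)$]
Propositions~\ref{prop:min} and~\ref{prop:EL} give a fully non-trivial solution
with energy $m$. By \eqref{mlb}, $m=l_\beta$, so it is a least energy solution.
Under \eqref{c1} or \eqref{c2} it is non-constant by Lemma~\ref{lem:const}.
Under \eqref{c3}, Lemma~\ref{lem:pot}-$(ii)$ gives
\[
l_\beta\le\frac{\sigma_1^2+\sigma_2^2}4
<M\Big(\lambda_1^{\frac{4-N}2}+\lambda_2^{\frac{4-N}2}\Big)\le\Theta_\beta ,
\]
and Lemma~\ref{lem:const} applies again.
\end{proof}

\begin{remark}
The arguments of Subsection~\ref{sec:weak} also work for $\beta=0$. They then
show that $\sigma_i^2/4$ is the least energy $L_{\lambda_i}$ of the Neumann
problem for $-\Delta u+\lambda_iu=u^3$, and that it is attained. Hence, for
$N\le3$ and all $\lambda_1,\lambda_2\in\R$, the threshold \eqref{betabar} is
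\[
\underline\beta=\frac{\min\{\sqrt{L_{\lambda_1}},\sqrt{L_{\lambda_2}}\}}
{\sqrt{L_{\lambda_1}+L_{\lambda_2}}} .
\]
This is the expression that appears in \cite{MST} for $\lambda_1,\lambda_2>0$.
\end{remark}

\end{document}
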